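\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cr}{C_{\mathrm{r}}}
\newcommand{\Cp}{C_{\mathrm{p}}}
\newcommand{\Chid}{C_{\mathrm{hid}}}
\newcommand{\Crev}{C_{\mathrm{rev}}}
\newcommand{\Gd}{\Gamma_{\mathrm{d}}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Hb}{H_{\mathrm{b}}}

\begin{document}
\title{The Capacity of Arbitrarily Varying Channels\\ Whose Adversary Observes the Past}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blackwell, Breiman and Thomasian introduced the arbitrarily varying channel with an adversary who observes all past inputs and outputs. Their coding theorem assumes that the encoder and decoder share unlimited secret randomness. The classical theorems that remove this assumption also remove the adversary's observations, and Li's recent channel coding game treats the opposite extreme, where nothing is secret. We determine the capacity of the original model with stochastic encoders, for every finite channel and every secret key rate $K\ge0$. The answer is given by one single-letter concave function $\Gamma$. If the adversary knows the message, the capacity is $\Gamma(K)$. If not, the capacity solves $C=\Gamma(C+K)$, because the unsent part of the message serves as additional key. The only exception occurs when $K=0$ and a single-letter separation condition fails, and then the capacity is zero. It follows that Ahlswede's dichotomy is false in the original model. Under a nondegeneracy condition, the key rate needed to reach the random coding capacity is exactly the equivocation $H(X|Y)$. On the other hand, on every nonsymmetrizable channel, a finite observation delay restores the random coding capacity with no key at all. We also give capacity formulas for deterministic encoders against adversaries with noisy observations.
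\end{abstract}

\section{Introduction}

Li \cite{li} has shown that channel coding can be defined without probability, as a deterministic game in which the encoder hedges against an adversary who picks the outputs. For an arbitrarily varying channel (AVC) $W(y|x,s)$, this game is equivalent to coding against an adversary who picks each state knowing the message and the past outputs \cite[Sec.~VIII-E]{li}. Such an adversary can predict every input, and the rate is at most
\begin{equation}
\Cp:=\max_{p_X}\min_{p_{S|X}}I(X;Y).\label{eq:cp}
\end{equation}
The AVC as first defined by Blackwell, Breiman and Thomasian \cite{bbt} has the same order of play, and its adversary sees all past inputs and outputs. There, however, the code is drawn at random and kept secret. The capacity is then the random coding capacity
\begin{equation}
\Cr:=\max_{p_X}\min_{p_{S}}I(X;Y),\label{eq:cr}
\end{equation}
where $S$ is independent of $X$. This can be much larger than $\Cp$. So although probability is not needed to describe the channel, it has a value as a means of keeping secrets.

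Ahlswede \cite{ahlswede78} proved that the shared randomness can be eliminated if the adversary is \emph{oblivious}, that is, fixes its states in advance. The capacity is then either $\Cr$ or zero, and Csisz\'ar and Narayan \cite{cn} decided between the two. The elimination argument shortens the key to $O(\log n)$ bits by a union bound over state sequences. It does not apply to the adversary of \cite{bbt}, who has doubly exponentially many strategies and can learn a short key by watching the inputs. To our knowledge, the following questions have not been answered:

\smallskip
\emph{What is the capacity of the original AVC without shared randomness? How much secret randomness is essential to get from the perfect-information game to the random coding capacity?}
\smallskip

We answer both with the function
\begin{equation}
\Gamma(\kappa)=\max_{p_{U,V,X}:\;I(V;X|U)\le\kappa}\;\min_{p_{S|U}}I(V;Y),\label{eq:gamma_intro}
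\end{equation}
where $U$ is a function of $V$. The variable $U$ is what the adversary knows before it acts, and $V$ is what the decoder eventually learns. The term $I(V;X|U)$ is the rate at which the inputs give away the secret. With key rate $K$, the capacity is $\Gamma(K)$ if the message is revealed to the adversary, and is the solution of
\[
C=\Gamma(C+K)
\]
if the message is hidden (Theorem \ref{thm:main}). For $K=0$ these formulas hold exactly when a separation condition is met, and the capacity is zero otherwise.

The main conclusions are the following.
\begin{itemize}
\item \emph{The future of the message is a key.} Each block is protected by the next part of the message, which the adversary has not seen and the decoder recovers first. No better use of the message is possible.
\item \emph{Shared randomness cannot be eliminated from the original AVC.} The capacity without a key can lie strictly between $0$ and $\Cr$. For nondegenerate channels, $\Cr$ is reached if and only if the key rate is at least the equivocation $H(X|Y)$ (Corollary \ref{cor:key}).
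\item \emph{A finite delay is enough.} If the channel is nonsymmetrizable and the adversary's observations are late by a sufficiently large constant, the capacity without a key is exactly $\Cr$ (Corollary \ref{cor:delay}).
\end{itemize}

Section \ref{sec:previous} reviews previous works, and Section \ref{sec:example} gives a motivating example. Section \ref{sec:game} defines the coding game, and Section \ref{sec:gamma} studies $\Gamma$. The capacity theorem and its converse are in Section \ref{sec:capacity}, and the coding scheme is in Section \ref{sec:ach}. Section \ref{sec:cases} treats special cases, and Section \ref{sec:myopic} treats adversaries with noisy observations.

\begin{rem}
There are no cost constraints in this paper. The result is complete for encoders with private randomness. For deterministic encoders it is complete when $K>0$, and it covers $K=0$ when the message is hidden and two input symbols are separated. We do not treat a deterministic encoder with no key and a revealed message. That case is the game of \cite{li}, and it contains the zero-error capacity problem.
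\end{rem}

\subsection*{Notations}

All alphabets are finite, logarithms have base $2$, and $\Hb$ is the binary entropy function. We write $[L]=\{1,\ldots,L\}$ and $x^n=(x_1,\ldots,x_n)$. The set of distributions on $\mathcal X$ is $\Delta_{\mathcal X}$. For $\sigma\in\Delta_{\mathcal S}$, let $W_\sigma(y|x)=\sum_s\sigma(s)W(y|x,s)$, and let $pW_\sigma$ be the output distribution for the input distribution $p$. Products of conditional distributions are written $p^k(z^k|v^k)=\prod_i p(z_i|v_i)$.

\section{Previous Works}\label{sec:previous}

\subsection{Oblivious and Omniscient Adversaries}

For an oblivious adversary, the capacity without shared randomness is $\Cr$ if the channel is nonsymmetrizable, and zero otherwise \cite{ahlswede78,ericson,cn}. An adversary who knows the whole codeword limits the rate to $\Cp$. This rate is achieved with a key of $O(\log n)$ bits, by list decoding followed by a hash check \cite{langberg,sg}. We use the same check in our last step. With no randomness at all, the problem contains zero-error capacity \cite{ahlswede70}, and the capacity is positive if and only if two input symbols are separated \cite{kw}.

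\subsection{Causal, Delayed and Myopic Adversaries}

For budget-limited adversaries who see the past and \emph{current} inputs, capacities are known for bit flips and erasures \cite{cjl}, and for channels that are deterministic given the state \cite{zjls}. These schemes also use secrets that are disclosed late. Delayed adversaries have been treated for a class of channels when the delay is linear in the blocklength \cite{delay}, and for erasures when the delay is one symbol \cite{bitdelay}. In those results the delay makes the adversary as weak as an oblivious one. Theorem \ref{thm:main} shows that a delay of one symbol does not do so in general. Authentication against causal adversaries, where the decoder may declare an attack, is studied in \cite{auth}.

A myopic adversary sees a noisy version of the codeword. Sarwate \cite{sarwate} found the capacity with unlimited shared randomness. Dey, Jaggi and Langberg \cite{blind} showed that the entropy of the message can blind such an adversary, and Step 3 of Lemma \ref{lem:list} is a version of their argument. See \cite{interplay} for causal myopic adversaries, \cite{quad} for bounds with a positive key rate on Gaussian channels, and \cite{survey} for a survey.

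\subsection{Entropy in Repeated Games and Secrecy Systems}

An opponent who best responds to its prediction of the next action, with a chain rule bounding the total unpredictability, appears in repeated games with bounded entropy \cite{no,gv}. Information constraints solved by block Markov strategies appear in \cite{ghn}. Trading key rate against an adversary's payoff, with a public variable $U$ and a secret variable $V$, is due to Cuff and Schieler \cite{sc}. Backward decoding is from \cite{wvm}. We borrow these ideas. In our problem the payoff is itself a communication rate, it is not additive over time, and it feeds back into the entropy budget.

\section{Motivating Example: Guessing the Next Bit}\label{sec:example}

Let $\mathcal X=\mathcal S=\mathcal Y=\{0,1\}$ and $0<\beta<1/2$. The state is a guess of the input. If the guess is right, the input is flipped with probability $\beta$. If it is wrong, the input passes unchanged. An adversary who can predict the input creates a $\mathrm{BSC}(\beta)$, and one who cannot does best by creating a $\mathrm{BSC}(\beta/2)$. Thus $\Cp=1-\Hb(\beta)$ and $\Cr=1-\Hb(\beta/2)$.

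With an ordinary codebook of rate $R$, the adversary identifies the message after about $nR$ symbols, and guesses correctly from then on. Suppose instead that a fraction $\kappa$ of the symbols is masked by bits the adversary has not seen. A decoder who knows the mask can decode at rate $(1-\kappa)\Cp+\kappa\Cr$. Now take the mask of each block to be the message of the next block, and decode the blocks in reverse order. Then $\kappa=R$, and solving for $R$ gives
\[
R=\frac{1-\Hb(\beta)}{1-\Hb(\beta)+\Hb(\beta/2)}.
\]
For $\beta=0.2$ we have $\Cp\approx0.278$, $R\approx0.372$ and $\Cr\approx0.531$.

We will see that no scheme without a key reaches $\Cr$ on this channel. For $\beta=0.2$, reaching it takes a key rate of $\Hb(0.1)\approx0.469$, or one more symbol of delay in the adversary's observations.

\section{The Coding Game with a Secret Key}\label{sec:game}

\begin{defn}\label{def:game}
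A \emph{scheme} for $W$ with blocklength $n$, $\ell$ message bits and key rate $K$ operates as follows.
\begin{itemize}
\item The message $M$ is uniform on $\{0,1\}^\ell$. The key $J$ is an independent uniform string of at most $nK$ bits, known to the encoder and decoder.
\item For $i=1,\ldots,n$:
\begin{itemize}
\item The adversary produces $S_i$ from $(X^{i-1},Y^{i-1})$ and its own randomness. If the message is \emph{revealed}, it may also use $M$. Otherwise the message is \emph{hidden}.
\item The encoder produces $X_i$ from $(M,J,Y^{i-1})$ and its own randomness.
\item The output $Y_i$ is drawn from $W(\cdot|X_i,S_i)$.
\end{itemize}
\item The decoder produces $\hat M$ from $(Y^n,J)$.
\end{itemize}
The \emph{error probability} is the supremum of $\mathbb P(\hat M\ne M)$ over the strategies of the adversary, who knows the scheme. A rate $R$ is achievable if there are schemes with $n\to\infty$, $\ell\ge nR$ and error probability tending to $0$. The suprema of the achievable rates are $\Crev(K)$ and $\Chid(K)$. The encoder is \emph{deterministic} if it has no randomness of its own.
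\end{defn}

Our converses allow the encoder to use the feedback $Y^{i-1}$, and our schemes do not use it. With a revealed message, average and maximal error give the same capacity, by discarding the worse half of the messages.

\begin{defn}
The channel is \emph{separable} if there are $p_0,p_1\in\Delta_{\mathcal X}$ such that
\[
\{p_0W_\sigma:\sigma\in\Delta_{\mathcal S}\}\cap\{p_1W_\sigma:\sigma\in\Delta_{\mathcal S}\}=\emptyset .
\]
It is \emph{purely separable} if $p_0,p_1$ can be taken to be point masses.
\end{defn}

The first condition appears in \cite{ahlswede78}, and the second in \cite{kw}.

\section{The Trade-off Function and Its Portfolio Form}\label{sec:gamma}

\begin{defn}\label{def:gamma}
An \emph{auxiliary distribution} is a distribution $P$ of finite random variables $(U,V,X)$ in which $U$ is a function of $V$. Its \emph{guaranteed information} is
\[
\G(P):=\min_{p_{S|U}}I(V;Y),\qquad (U,V,X,S,Y)\sim P(u,v,x)\,p(s|u)\,W(y|x,s).
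\]
For $\kappa\ge0$, let $\Gamma(\kappa)$ be the supremum of $\G(P)$ subject to $I(V;X|U)\le\kappa$. Let $\Gd(\kappa)$ be the same supremum over those $P$ in which $X$ is also a function of $V$.
\end{defn}

In $\Gd$ we may take $V=(U,X)$, so that
\[
\Gd(\kappa)=\sup_{p_{U,X}:\,H(X|U)\le\kappa}\;\min_{p_{S|U}}I(U,X;Y).
\]

The minimum in $\G$ has a dual form, which will supply our decoding rule. Let $\mathcal T(P)$ be the set of real functions $t(v,y)$ with
\begin{equation}
\sum_vP(v)2^{t(v,y)}\le1\quad\text{for all }y,\label{eq:kraft}
\end{equation}
and put
\[
c_t(u):=\min_s\mathbb E[t(V,Y)\,|\,U=u,S=s].
\]
In the language of \cite{li}, the payoff $c_t(u)-t(v,y)$ is a portfolio in the pricing cone of an adversary who knows $u$ but not $v$. The following is proved in the Appendix.

\begin{prop}\label{prop:gamma}
The following hold for $\Gamma$, and also for $\Gd$.
\begin{enumerate}
\item (Portfolio form) $\G(P)=\sup_{t\in\mathcal T(P)}\mathbb E[c_t(U)]$.
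\item (Cardinality) The supremum defining $\Gamma(\kappa)$ is attained with $|\mathcal U|\le|\mathcal Y|+3$ and $|\mathcal V|\le|\mathcal U|(|\mathcal X|+|\mathcal Y|+|\mathcal S|+1)$.
\item (Shape) $\Gamma$ is nondecreasing, concave and continuous on $[0,\infty)$. It satisfies $0\le\Gamma\le\Cr$, and equals $\Cr$ for $\kappa\ge\log|\mathcal X|$.
\item (Positivity) If $\Cr>0$, then $\Gamma(\kappa)>0$ for all $\kappa>0$. If $W$ is separable (purely separable, for $\Gd$), some admissible $P$ has $V=U$ and $\G(P)>0$.
\end{enumerate}
\end{prop}

\section{Capacity Theorem}\label{sec:capacity}

\begin{thm}\label{thm:main}
Let $W$ be a finite AVC and $K\ge0$. If $K>0$ or $W$ is separable, then
\begin{align}
\Crev(K)&=\Gamma(K),\label{eq:rev}\\
\Chid(K)&=\max\{R\ge0:\;R\le\Gamma(R+K)\}.\label{eq:hid}
\end{align}
Otherwise both capacities are zero.

For deterministic encoders, (\ref{eq:rev}) and (\ref{eq:hid}) hold with $\Gd$ in place of $\Gamma$ when $K>0$. So does (\ref{eq:hid}) when $K=0$ and $W$ is purely separable.
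\end{thm}

If $\Cr=0$, every quantity in the theorem is zero by the converse below. Otherwise, whenever the formulas apply, Proposition \ref{prop:gamma} shows that $R\mapsto\Gamma(R+K)-R$ is concave, positive at $0$, and eventually negative. So the maximum in (\ref{eq:hid}) is the unique solution of $R=\Gamma(R+K)$, and every smaller $R\ge0$ satisfies $R<\Gamma(R+K)$.

We prove the converse here, and achievability in Section \ref{sec:ach}.

\begin{IEEEproof}[Upper bounds in Theorem \ref{thm:main}]
Fix a scheme with error probability $\epsilon$. Let
\[
U_i=\begin{cases}(X^{i-1},Y^{i-1})&\text{if the message is hidden,}\\ (M,X^{i-1},Y^{i-1})&\text{if it is revealed,}\end{cases}
\qquad V_i=(M,J,U_i).
\]
We build the adversary one step at a time. Its rules for times before $i$ determine the law $P_i$ of $(U_i,V_i,X_i)$. This is an auxiliary distribution, and $X_i$ is a function of $V_i$ if the encoder is deterministic. The adversary knows $U_i$. It draws $S_i$, with fresh randomness, from the $p_{S|U}$ attaining $\G(P_i)$. Hence
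\[
I(V_i;Y_i)=\G(P_i)\le\Gamma(\kappa_i),\qquad\kappa_i:=I(V_i;X_i|U_i).
\]
If the message is hidden, the chain rule gives
\[
\sum_i\kappa_i=\sum_iI(M,J;X_i|X^{i-1},Y^{i-1})\le I(M,J;X^n,Y^n)\le\ell+nK.
\]
If it is revealed, the same computation conditional on $M$ gives $\sum_i\kappa_i\le nK$. By Fano's inequality and the concavity of $\Gamma$,
\begin{equation}
(1-\epsilon)\ell-1\le\sum_iI(M;Y_i|J,Y^{i-1})\le\sum_iI(V_i;Y_i)\le n\,\Gamma\Big(\frac1n\sum_i\kappa_i\Big).\label{eq:fano}
\end{equation}
Along a sequence of schemes with vanishing error, $\ell/n$ is therefore bounded. Every limit point $R'$ of $\ell/n$ satisfies $R'\le\Gamma(R'+K)$ in the hidden case, and $R'\le\Gamma(K)$ in the revealed case. For deterministic encoders the same holds with $\Gd$.
\end{IEEEproof}

\begin{IEEEproof}[Zero capacity in Theorem \ref{thm:main}]
Let $K=0$ and suppose that $W$ is not separable. It suffices to treat a hidden message. Let $B$ be the first message bit. Given $B=b$, regard the other message bits as private randomness. The encoder is then described by kernels $Q_b(x_i|x^{i-1},y^{i-1})$ that do not depend on the adversary's strategy.

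Define a process $(X_i^{(0)},X_i^{(1)},Y_i)$ as follows. Given its past, let $p_b$ be $Q_b$ evaluated at the past of $(X^{(b)},Y)$. Since $W$ is not separable, we can choose $\sigma_0,\sigma_1$ with $p_0W_{\sigma_0}=p_1W_{\sigma_1}=:q$. Draw the next triple with probability
\begin{equation}
\frac{p_0(x^{(0)})W_{\sigma_0}(y|x^{(0)})\;p_1(x^{(1)})W_{\sigma_1}(y|x^{(1)})}{q(y)},\qquad q(y)>0.\label{eq:coupling}
\end{equation}

Strategy $b$ of the adversary identifies $X^{(b)}$ with the real inputs, and simulates $X^{(1-b)}$. At time $i$ it draws $S_i$ from $\sigma_b$. After seeing $Y_i$, it draws $X_i^{(1-b)}$ from the distribution $p_{1-b}(x)W_{\sigma_{1-b}}(Y_i|x)/q(Y_i)$. It acts arbitrarily on histories where this is undefined.

When $B=b$, strategy $b$ produces exactly the process (\ref{eq:coupling}). So $Y^n$ has the same law under ($B=0$, strategy $0$) as under ($B=1$, strategy $1$). In one of these two cases the decoder gets $B$ wrong with probability at least $1/2$. The error probability of every scheme with $\ell\ge1$ is thus at least $1/4$.
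\end{IEEEproof}

\section{The Coding Scheme}\label{sec:ach}

We first construct a list code for one block with a secret key. We then chain such blocks, and finally reduce the list to one message.

\subsection{A Keyed List Code}

Write $Z_i$ for the adversary's observation of the input. Here $Z_i=X_i$. The separate letter lets us reuse the proof in Section \ref{sec:myopic}.

\begin{lem}\label{lem:list}
Let $P$ be an auxiliary distribution, $0<R<\G(P)$ and $\kappa\ge0$. Assume that $I(V;Z|U)<\kappa$ or that $V=U$. Then there are a constant $\Lambda$ and a sequence $\eta_k\to0$ with the following property. For all large $k$, all $L\le2^{kR}$ and all $N\in[2^{k\kappa-2},2^{k\kappa}]$, there are codewords $v^k(m,j)$, for $m\in[L]$ and $j\in[N]$, and lists $\mathcal L(y^k,j)\subseteq[L]$ of size at most $\Lambda$, such that
\[
\frac1L\sum_{m}\;\sup\;\mathbb P\big(m\notin\mathcal L(Y^k,j)\big)\le\eta_k .
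\]
Here $j$ is uniform, the inputs are drawn independently as $X_i\sim P_{X|V}(\cdot|v_i(m,j))$, and the supremum is over adversaries who know $m$ but not $j$.
\end{lem}

\begin{IEEEproof}
By Proposition \ref{prop:gamma}, choose $t\in\mathcal T(P)$ and $\delta>0$ with $\mathbb E[c_t(U)]>R+3\delta$. Unless $V=U$, we also require $I(V;Z|U)+2\delta<\kappa$. Below, $\gamma>0$ is a constant depending only on $t$ and $\delta$.

Draw the sequences $u^k(m)$ independently from $P_U^k$. Given these, draw the $v^k(m,j)$ independently from $P^k_{V|U}(\cdot|u^k(m))$. Let
\[
\mathcal L(y^k,j):=\Big\{m:\;\sum_it(v_i(m,j),y_i)\ge k(R+\delta)\Big\}.
\]

\emph{Step 1: the lists are short.} Fix $(y^k,j)$. The codewords $v^k(m,j)$, $m\in[L]$, are independent with law $P_V^k$. By (\ref{eq:kraft}) and Markov's inequality, each is listed with probability at most $2^{-k(R+\delta)}$. So the list has more than $\Lambda$ entries with probability at most $2^{-k\delta\Lambda}$. Take an integer $\Lambda>(\kappa+\log|\mathcal Y|)/\delta$. By the union bound, all lists have size at most $\Lambda$ with probability tending to $1$.

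\emph{Step 2: an ideal experiment.} Fix a codebook, a message $m$ and an adversary, and write $u^k=u^k(m)$. Let
\[
\bar t(v,z,s):=\mathbb E[t(V,Y)\,|\,V=v,Z=z,S=s],\qquad
\mathcal B:=\Big\{(v^k,z^k,s^k):\sum_i\bar t(v_i,z_i,s_i)<k(R+2\delta)\Big\}.
\]
Given the transmitted codeword $V^k$, the terms $t(V_i,Y_i)-\bar t(V_i,Z_i,S_i)$ are bounded martingale differences. By Azuma's inequality,
\begin{equation}
\mathbb P(m\notin\mathcal L(Y^k,j))\le\mathbb P(\mathcal B)+e^{-\gamma k}.\label{eq:azuma}
\end{equation}

In the \emph{ideal experiment}, the same adversary faces a fresh sequence $V^k\sim P^k_{V|U}(\cdot|u^k)$ in place of a codeword. Then $(V_i,Z_i)$ is independent of $S_i$ and of the past. The conditional mean of $\bar t(V_i,Z_i,S_i)$ is therefore at least $c_t(u_i)$, and Azuma's inequality gives
\begin{equation}
\mathbb P_{\mathrm{id}}(\mathcal B)\le e^{-\gamma k}+\alpha_m,\qquad
\alpha_m:=\mathbf 1\Big\{\sum_ic_t(u_i(m))<k(R+3\delta)\Big\}.\label{eq:ideal}
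\end{equation}
If $V=U$, the ideal experiment is the real one, and Step 3 is not needed.

\emph{Step 3: comparison with the real experiment.} In both experiments, the law of $(Z^k,S^k)$ given $V^k=v^k$ has the form
\begin{equation}
p^k(z^k|v^k)\,\pi(s^k|z^k),\label{eq:kernel}
\end{equation}
where the stochastic kernel $\pi$ depends on the adversary but not on $v^k$. Indeed, once the inputs are given, the states and outputs are generated without reference to $v^k$.

Call $(v^k,z^k)$ \emph{typical} if
\[
p^k(z^k|v^k)\le b(z^k):=2^{k(I(V;Z|U)+\delta)}\,p^k(z^k|u^k).
\]
Let $\theta_m$ be the probability that $(V^k,Z^k)$ is not typical in the real experiment. It does not depend on the adversary. Define
\[
T_m(z^k,s^k):=\frac1N\sum_jp^k(z^k|v^k(m,j))\,
\mathbf 1\big\{(v^k(m,j),z^k)\text{ is typical},\;(v^k(m,j),z^k,s^k)\in\mathcal B\big\}.
\]
This does not depend on the adversary either. Let $\bar T_m$ be its mean over the codebook given $u^k$. Given $u^k$, the $N$ summands are i.i.d.\ and lie in $[0,b(z^k)]$.

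For i.i.d.\ $\xi_j\in[0,1]$ with mean $\mu$, we have $\mathbb E[2^{\sum_j\xi_j}]\le(1+\mu)^N\le2^{2N\mu}$. Hence $\mathbb P(\sum_j\xi_j>2N\mu+k^2)\le2^{-k^2}$. There are only exponentially many triples $(m,z^k,s^k)$. So with probability tending to $1$, all of them satisfy
\begin{equation}
T_m(z^k,s^k)\le2\bar T_m(z^k,s^k)+k^2b(z^k)/N.\label{eq:cover}
\end{equation}
Multiply (\ref{eq:cover}) by $\pi(s^k|z^k)$ and sum over $(z^k,s^k)$. Using (\ref{eq:kernel}) and $N\ge2^{k\kappa-2}$, we obtain, for every adversary at once,
\begin{equation}
\mathbb P(\mathcal B)\le\theta_m+2\,\mathbb P_{\mathrm{id}}(\mathcal B)+4k^22^{-k\delta}.\label{eq:compare}
\end{equation}

\emph{Step 4: fixing the codebook.} By the law of large numbers, the codebook mean of $L^{-1}\sum_m(\theta_m+\alpha_m)$ tends to $0$, uniformly in $L$ and $N$. By Markov's inequality, some codebook makes this average tend to $0$ while satisfying Step 1 and (\ref{eq:cover}). The lemma follows from (\ref{eq:azuma}), (\ref{eq:ideal}) and (\ref{eq:compare}).
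\end{IEEEproof}

\subsection{Using the Message as a Key}

\begin{IEEEproof}[Achievability in Theorem \ref{thm:main}]
Assume $\Cr>0$. For deterministic encoders, read $\Gd$ for $\Gamma$, so that Lemma \ref{lem:list} uses no private randomness. Put $K'=0$ if $K=0$. Otherwise take $K'\in(0,K)$ sufficiently close to $K$. We first obtain schemes of key rate $K'$ whose decoder outputs a list of bounded size.

\emph{Revealed message.} Let $0<R<\Gamma(K)$. If $K>0$, continuity gives $P$ with $\G(P)>R$ and $I(V;X|U)<K'$. If $K=0$, an optimal $P$ has $I(V;X|U)=0$. Then $I(V;Y)=I(U;Y)$ for every $p_{S|U}$, and we may replace $V$ by $U$. In both cases one block from Lemma \ref{lem:list} suffices.

\emph{Hidden message.} Let $R>0$ be smaller than the right side of (\ref{eq:hid}), so that $R<\Gamma(R+K)$. By continuity, there is $P$ with
\[
\G(P)>R,\qquad I(V;X|U)<R+K'.
\]
By the positivity part of Proposition \ref{prop:gamma}, there are also $P_0$ and $R_0>0$ such that $\G(P_0)>R_0$, and $P_0$ has $I(V;X|U)<K'$ or $V=U$.

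Fix an integer $B$. Split the message into parts $M_1,\ldots,M_{B+1}$ of $\lfloor kR\rfloor$ bits each.
\begin{itemize}
\item In block $b=1,\ldots,B$, of length $k$, send $M_b$ with the code of Lemma \ref{lem:list} for $P$. Use $(M_{b+1},J_b)$ as its key, where $J_b$ consists of $\lfloor kK'\rfloor$ fresh bits of $J$.
\item In a last block of length $k'=\lceil kR/R_0\rceil$, send $M_{B+1}$ with the code for $P_0$. Use $\lfloor k'K'\rfloor$ fresh bits of $J$ as its key.
\end{itemize}
The key of block $b$ is uniform, and is independent of $M_b$ and of everything that happened before that block. So Lemma \ref{lem:list} applies to each block.

The decoder lists the candidates for $M_{B+1}$. Each candidate determines a key for block $B$, and hence a list for $M_B$. Continuing backward gives at most $\Lambda^{B+1}$ candidates for the whole message, where $\Lambda$ is the larger of the two list bounds. The true message is among them with probability tending to $1$. As $k\to\infty$, the rate tends to $(B+1)R/(B+R/R_0)$, which tends to $R$ as $B\to\infty$.

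\emph{From a list to one message.} Let $n$ be the length used so far and $w=\lceil n^{1/4}\rceil$. For $r\in\mathbb F_{2^w}$ and a bit string $m$ of length $\ell=O(n)$, let $h_r(m)=\sum_{i=1}^{\ell}m_ir^i$. If $m\ne m'$, $\tau\in\mathbb F_{2^w}$ and $r$ is uniform, then
\begin{equation}
\mathbb P\big(h_r(m)-h_r(m')=\tau\big)\le\ell\,2^{-w}\to0.\label{eq:hash}
\end{equation}

Suppose $K>0$. Take $r,r_0\in\mathbb F_{2^w}$ from the unused key bits. Shorten the message by $w$ bits, and send $\tilde M=(M,\,r_0+h_r(M))$ with the list code. The string $\tilde M$ is uniform and independent of $r$, so the pair consisting of $\tilde M$ and the list is independent of $r$. The decoder keeps the listed pairs $(m',\tau')$ with $\tau'=r_0+h_r(m')$. The true pair passes this test. By (\ref{eq:hash}) and the bounded list size, the probability that a pair with $m'\ne M$ passes tends to $0$.

Suppose $K=0$. Let $r$ be private randomness, or, for a deterministic encoder, $w$ further bits of the hidden message. After the list code has ended, send the $2w$ bits $(r,h_r(M))$ as follows. Separability gives $p_0,p_1$ and a function $\phi$ on $\mathcal Y$ with
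\[
\langle p_0W_\sigma,\phi\rangle<0<\langle p_1W_\sigma,\phi\rangle\quad\text{for all }\sigma\in\Delta_{\mathcal S}.
\]
For a deterministic encoder, $p_0$ and $p_1$ are point masses. A bit $b$ is sent by $w$ independent inputs from $p_b$, and is decoded by the sign of $\sum_i\phi(Y_i)$. By Azuma's inequality, the error probability per bit is exponentially small in $w$, even if the adversary knows $b$. This takes $2w^2=o(n)$ channel uses. The list was fixed before $r$ was used, so by (\ref{eq:hash}) the hash identifies $M$ in it with probability tending to $1$.
\end{IEEEproof}

\section{Special Cases}\label{sec:cases}

\subsection{The Perfect-Information End}

We have $\Gd(0)=\Cp$. Indeed, if $H(X|U)=0$, the adversary can use any $p_{S|X}$, and then $I(V;Y)=I(X;Y)$. Equality holds for $U=V=X$. So the curve $\Gd$ starts at the upper bound of \cite{li} for the deterministic game and ends at the capacity $\Cr$ of \cite{bbt}, and every point with $K>0$ on it is a capacity.

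An adversary who also sees the current input is covered by replacing $\mathcal S$ with the set of functions $\mathcal X\to\mathcal S$. For the enlarged channel, (\ref{eq:cp}) and (\ref{eq:cr}) coincide, so $\Gamma$ and $\Gd$ are constant.

\subsection{The Key Rate Needed for the Random Coding Capacity}

Let $(p^*,\sigma^*)$ be a saddle point of (\ref{eq:cr}). Put $W^*=W_{\sigma^*}$, $q^*=p^*W^*$ and
\[
A(x,s):=\sum_yW(y|x,s)\log\frac{W^*(y|x)}{q^*(y)}.
\]
Call the channel \emph{nondegenerate} if $\Cr>0$ and the following hold:
\begin{itemize}
\item $W^*$ has positive entries and distinct rows.
\item No $p\in\Delta_{\mathcal X}$ other than $p^*$ satisfies $\sum_xp(x)A(x,s)\ge\Cr$ for all $s$.
\end{itemize}
The second condition says that the adversary can exploit any departure from $p^*$.

\begin{cor}\label{cor:key}
For a nondegenerate channel, let $(X,Y)\sim p^*(x)W^*(y|x)$. Then $\Crev(K)=\Cr$ if and only if $K\ge H(X)$, and $\Chid(K)=\Cr$ if and only if $K\ge H(X|Y)$.
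\end{cor}

\begin{IEEEproof}
Both thresholds are positive, and $H(X|Y)=H(p^*)-\Cr$. By Theorem \ref{thm:main}, it suffices to show that $\Gamma(\kappa)=\Cr$ if and only if $\kappa\ge H(p^*)$. For the ``if'' part, take $U$ constant and $V=X\sim p^*$.

For the ``only if'' part, let $P$ attain $\G(P)=\Cr$. Let the adversary use $\sigma^*$ for every $u$. Since $W^*$ has capacity $\Cr$,
\[
\Cr\le I(V;Y)\le I(X;Y)\le\Cr .
\]
These equalities have three consequences. First, $I(X;Y|V)=0$, so $X$ is a function of $V$, because the rows of $W^*$ are distinct. Second, $P_X$ achieves the capacity of $W^*$. Hence $Y\sim q^*$, and $\sum_s\sigma^*(s)A(x,s)=\Cr$ on the support of $P_X$. Third, the constant choice $\sigma^*$ minimizes $I(V;Y)$ over $p_{S|U}$.

Move $p_{S|U}(\cdot|u)$ from $\sigma^*$ toward the point mass at $s$. The derivative of $I(V;Y)$ is
\[
P(u)\sum_xP(x|u)\big(A(x,s)-\Cr\big),
\]
and it must be nonnegative for every $s$. Nondegeneracy gives $P(\cdot|u)=p^*$ whenever $P(u)>0$. Therefore $I(V;X|U)=H(X|U)=H(p^*)$.
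\end{IEEEproof}

In the example of Section \ref{sec:example}, $p^*$ and $\sigma^*$ are uniform and $W^*=\mathrm{BSC}(\beta/2)$. The matrix $A$ takes one value on the diagonal and a smaller or larger one off it, and the two values average to $\Cr$. So the channel is nondegenerate. It is also purely separable. With or without private randomness, we conclude that
\[
\Cp<\frac{1-\Hb(\beta)}{1-\Hb(\beta)+\Hb(\beta/2)}\le\Chid(0)<\Cr .
\]
The middle inequality uses $\Gd(\kappa)\ge(1-\kappa)\Cp+\kappa\Cr$ for $0\le\kappa\le1$, which follows from concavity. Thus the dichotomy of \cite{ahlswede78} fails for the adversary of \cite{bbt}.

\subsection{Delayed Adversaries}

An adversary with \emph{delay} $d$ chooses $S_i$ from $(X^{i-d},Y^{i-d})$, so Definition \ref{def:game} is the case $d=1$. Recall that $W$ is \emph{symmetrizable} if some kernel $\sigma(s|x')$ makes $\sum_s\sigma(s|x')W(y|x,s)$ symmetric in $(x,x')$. Without a key or feedback, such channels have capacity zero even against an oblivious adversary \cite{ericson,cn}. For all other channels, a finite delay suffices.

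\begin{cor}\label{cor:delay}
If $W$ is not symmetrizable, there is $d_0$ such that, for all $d\ge d_0$, the capacity with a hidden message and no key against an adversary with delay $d$ is $\Cr$. If $W$ is separable, this holds for every $d$ with
\begin{equation}
d\,\Cr\ge\log\big(d(|\mathcal X|-1)+1\big).\label{eq:delay}
\end{equation}
\end{cor}

\begin{IEEEproof}
Drawing the states i.i.d.\ from $\sigma^*$ shows that the capacity is at most $\Cr$. For the other direction, group the channel uses into blocks of length $d$. The states in a block depend only on earlier blocks, so we may apply Theorem \ref{thm:main} to the $d$-fold product channel.

If $W$ is separable, so is the product channel. If $W$ is only nonsymmetrizable, then by \cite[Theorem 1]{cn} its deterministic average-error capacity against an oblivious adversary is $\Cr>0$. So for all large $d$ there is a code of length $d$, with an even number of codewords, whose average error is below $1/4$ for every state sequence. Let $p_0$ and $p_1$ be uniform on the two halves of this code. The decoder outputs a message in the correct half with probability greater than $1/2$ under each of them. Hence the product channel is separable. Also, (\ref{eq:delay}) holds for all large $d$.

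Consider the polytope of distributions on $\mathcal X^d$ whose $d$ marginals all equal $p^*$. It is defined by nonnegativity and $d(|\mathcal X|-1)+1$ linear equations, so each vertex is supported on at most that many points. Write the product distribution $(p^*)^d$ as a mixture of vertices. Let $U$ be the index of the vertex, and let $V=(U,X^d)$. By (\ref{eq:delay}),
\[
I(V;X^d|U)=H(X^d|U)\le d\,\Cr.
\]
The inputs $X_1,\ldots,X_d$ are i.i.d., and each single $X_i$ is independent of $U$, hence of $S_i$. For every $p_{S^d|U}$, we therefore have
\[
I(V;Y^d)\ge I(X^d;Y^d)\ge\sum_iI(X_i;Y_i)\ge d\,\Cr .
\]
So $R=d\,\Cr$ satisfies the inequality in (\ref{eq:hid}) for the product channel.
\end{IEEEproof}

For the example with $\beta=0.2$, take $X_1$ and $U$ to be independent uniform bits and $X_2=X_1\oplus U$. Then $H(X^2|U)=1<2\Cr$, so the same proof shows that $d=2$ suffices.

\section{Myopic Adversaries}\label{sec:myopic}

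We now let the adversary see only a noisy version of the inputs. The channel is $W(y,z|x,s)$, where the marginal $p(z|x)$ does not depend on $s$. The adversary chooses $S_i$ from $Z^{i-1}$, and also from $M$ if the message is revealed. It does not see the outputs. An adversary who sees the current $Z_i$ as well is included, by taking states to be functions of $z$. In this section the encoder is deterministic and has no feedback. Define
\[
\Gamma_{\mathrm m}(\kappa):=\max_{p_{U,X}:\;I(X;Z|U)\le\kappa}\;\min_{p_{S|U}}I(U,X;Y).
\]

\begin{thm}\label{thm:myopic}
For a myopic adversary, (\ref{eq:rev}) and (\ref{eq:hid}) hold with $\Gamma_{\mathrm m}$ in place of $\Gamma$ when $K>0$. So does (\ref{eq:hid}) when $K=0$ and the channel to $Y$ is purely separable.

Suppose instead that the channel has the form $p(z|x)W(y|x,z,s)$, and that the adversary sees $M$ and the entire sequence $Z^n$ before choosing any state. For every $K>0$, the capacity is then
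\begin{equation}
\max_{p_{U,X}:\;I(X;Z|U)\le K}\;\min_{p_{S|U,Z}}I(U,X;Y).\label{eq:noncausal}
\end{equation}
\end{thm}

\begin{IEEEproof}
The function $\Gamma_{\mathrm m}$ is $\Gd$ with the constraint $I(V;Z|U)\le\kappa$. The proof of Proposition \ref{prop:gamma} is written for this constraint, so the proposition applies to $\Gamma_{\mathrm m}$.

For the converse, take $U_i=Z^{i-1}$, or $U_i=(M,Z^{i-1})$ if the message is revealed. Let $V_i=(M,J,U_i)$, and build the adversary as in Section \ref{sec:capacity}. The sum $\sum_iI(V_i;Z_i|U_i)$ equals $I(M,J;Z^n)\le\ell+nK$ in the hidden case, and $I(J;Z^n|M)\le nK$ in the revealed case. Since $X_i$ is a function of $V_i$, and $S_i$ is drawn from $U_i$ with fresh randomness, $Y_i$ is independent of $Y^{i-1}$ given $V_i$. Hence $I(M;Y_i|J,Y^{i-1})\le I(V_i;Y_i)$, and (\ref{eq:fano}) follows.

For achievability, (\ref{eq:kernel}) holds because the adversary sees only $Z$, whose law does not depend on the states. The rest of Section \ref{sec:ach} applies with $I(V;Z|U)$ in place of $I(V;X|U)$.

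Finally, (\ref{eq:noncausal}) is $\Gamma_{\mathrm m}(K)$ for the channel whose states are functions $\mathcal Z\to\mathcal S$. The noncausal adversary can imitate a causal adversary for that channel, which gives the converse. For achievability we use a single block, with $t$ and $c_t$ chosen for the enlarged state set, and with $\bar t(v,z,s)$ defined for $s\in\mathcal S$. Equation (\ref{eq:kernel}) holds for noncausal strategies too. Given $(V^k,Z^k,S^k)$ the outputs are independent, so Hoeffding's inequality gives (\ref{eq:azuma}).

It remains to check (\ref{eq:ideal}). In the ideal experiment, the $V_i$ are independent given $(Z^k,S^k)$. The conditional mean of $\bar t(V_i,Z_i,S_i)$ is at least $c(u_i,Z_i)$, where
\[
c(u,z):=\min_s\mathbb E[\bar t(V,z,s)\,|\,U=u,Z=z].
\]
The variables $c(u_i,Z_i)$ are independent, with means $c_t(u_i)$. Two applications of Hoeffding's inequality give (\ref{eq:ideal}) for large $k$, with a smaller $\gamma$.
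\end{IEEEproof}

Formula (\ref{eq:noncausal}) fills in the range between the logarithmic keys of \cite{langberg,sg} and the unlimited keys of \cite{sarwate}.

\begin{rem}
Our converse does not extend to a myopic adversary facing an encoder with private randomness, and our chaining does not extend to a noncausal adversary with a hidden message. We leave these two cases, and cost constraints, open.
\end{rem}

\appendix

\subsection{Proof of Proposition \ref{prop:gamma}}

We write the constraint as $I(V;Z|U)\le\kappa$, where $Z=X$ except in Section \ref{sec:myopic}. Values of $V$ with probability zero are discarded.

\emph{Portfolio form.} Fix $p_{S|U}$. For $t\in\mathcal T(P)$, Jensen's inequality and (\ref{eq:kraft}) give
\[
\mathbb E[t(V,Y)]-I(V;Y)=\mathbb E\Big[\log\frac{P(V)2^{t(V,Y)}}{p(V|Y)}\Big]\le0 .
\]
For $0<\eta<1$, put $t(v,y)=\log\big((1-\eta)p(v|y)/P(v)+\eta\big)$ if $p(y)>0$, and $t(v,y)=0$ otherwise. Then $t\in\mathcal T(P)$ and $\mathbb E[t(V,Y)]\ge I(V;Y)+\log(1-\eta)$. Thus $I(V;Y)=\sup_{t\in\mathcal T(P)}\mathbb E[t(V,Y)]$.

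This expectation is bilinear in $(t,p_{S|U})$. The set $\mathcal T(P)$ is convex, and $p_{S|U}$ ranges over a compact convex set. By the minimax theorem \cite{sion},
\[
\G(P)=\sup_{t}\min_{p_{S|U}}\mathbb E[t(V,Y)]=\sup_t\mathbb E[c_t(U)].
\]

\emph{Cardinality.} Fix $P$ and $t\in\mathcal T(P)$. By Carath\'eodory's theorem, a nonnegative solution of $N$ linear equations can be replaced by one with at most $N$ nonzero entries. Keep $t$ and $P_{X|V}$ fixed. For each $u$, reweight $P(\cdot|u)$ on the values of $V$ while preserving
\begin{itemize}
\item $P(x|u)$ for every $x$, and $H(Z|V,U=u)$;
\item $\sum_vP(v|u)2^{t(v,y)}$ for every $y$;
\item $\mathbb E[t(V,Y)|U=u,S=s]$ for every $s$.
\end{itemize}
This leaves at most $|\mathcal X|+|\mathcal Y|+|\mathcal S|+1$ values of $V$ for each $u$. Next reweight $P_U$, preserving its total mass, $I(V;Z|U)$, $\mathbb E[c_t(U)]$ and the $|\mathcal Y|$ sums in (\ref{eq:kraft}). This leaves at most $|\mathcal Y|+3$ values of $U$.

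The new distribution $P'$ satisfies the same constraints, has $t\in\mathcal T(P')$, and has $\G(P')\ge\mathbb E[c_t(U)]$. By the portfolio form, restricting to these alphabets does not change the supremum. On fixed alphabets $\G$ is continuous and the constraint set is compact, so the supremum is attained.

\emph{Shape.} Monotonicity is immediate. Given two auxiliary distributions, choose between them with a random variable $T$, and include $T$ in both $U$ and $V$. The value of $I(V;Z|U)$ is averaged. The value of $\G$ is at least the average, since $I(T,V;Y)\ge I(V;Y|T)$. So $\Gamma$ is concave, and hence continuous on $(0,\infty)$. Continuity at $0$ follows from the cardinality bound and compactness.

The choice $p_{S|U}=\sigma^*$ gives $\G(P)\le\Cr$. Taking $U$ constant and $V=X\sim p^*$ gives $\G(P)=\Cr$ and $I(V;Z|U)\le\log|\mathcal X|$.

\emph{Positivity.} The first claim follows from the shape of $\Gamma$. For the second, let $V=U$ be uniform on $\{0,1\}$, and let $X\sim p_U$, where $p_0,p_1$ witness separability. For every $p_{S|U}$, the two conditional output distributions differ, so $I(V;Y)>0$. The minimum over $p_{S|U}$ is attained, and is therefore positive. \hfill\IEEEQED

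\end{document}
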